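\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\V}[1]{\mathsf{Vect}^0_{#1}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}
\newcommand{\mat}[1]{\begin{psmallmatrix}#1\end{psmallmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Realification of stably trivial vector bundles via cohomotopy}
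\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyde and Taggart determined, after localisation at 2, the groups of stably
trivial vector bundles of small corank over complex projective space and the
realification and stabilisation maps between them. We give a short proof of
their theorem, which works integrally and includes Hu's calculation of the
complex groups. Weiss calculus and the Adams and Atiyah--Hirzebruch spectral
sequences are replaced by exact sequences involving five cohomotopy groups of a
complex with three cells.
\end{abstract}

\maketitle

\section{Introduction}

Write $\V{\R,d}$ and $\V{\CC,d}$ for the sets of isomorphism classes of stably
trivial real and complex vector bundles of rank $d$ over $\CP^\ell$. (Real
bundles are oriented: see the conventions below.) Two operations relate these
sets. \emph{Stabilisation} adds a trivial line bundle, and \emph{realification}
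$\V{\CC,d}\to\V{\R,2d}$ forgets the complex structure. When the corank is
small, the sets are abelian groups and the operations are additive.

Hu \cite{Hu} calculated the complex groups in coranks one and two. In corank
two the group is cyclic, and its order can be written as
\[
\psi(\ell)=
\begin{cases}
\frac12\gcd(24,\ell+1) & \ell\text{ odd},\\[2pt]
\frac12\gcd(24,\ell-2) & \ell\text{ even}.
\end{cases}
\]
Chatham--Hu--Opie \cite{CHO} went on to higher coranks, and Hu--Opie \cite{HO}
to corank two bundles with non-zero stable class. Boyde and Taggart
\cite[Theorem A]{BT} calculated the real groups in corank at most four, and the
effect of both operations, at the prime 2. We give a new proof of their theorem
in the following integral form.

\begin{xxthm}\label{thm:main}
Let $\ell\geq5$. Stabilisation (horizontal) and realification (vertical) of
stably trivial bundles over $\CP^\ell$ form a diagram
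\[
\begin{tikzcd}[column sep=1.8em]
\V{\CC,\ell-2}\ar[rr,"0"]\ar[d,"r_0"'] && \V{\CC,\ell-1}\ar[rr,"0"]\ar[d,"r_2"']
 && \V{\CC,\ell}\ar[d,"0"]\\
\V{\R,2\ell-4}\ar[r,"s_0"] & \V{\R,2\ell-3}\ar[r,"s_1"] &
\V{\R,2\ell-2}\ar[r,"s_2"] & \V{\R,2\ell-1}\ar[r,"0"] & \V{\R,2\ell}
\end{tikzcd}
\]
in which $\V{\CC,\ell-2}\cong\Z/\psi(\ell)$, $\V{\CC,\ell}=0$ and
$\V{\R,2\ell}\cong\Z$. For a suitable choice of generators, the other groups
and maps are as follows, where $\varepsilon=1$ if $\ell\equiv3\pmod8$ and
$\varepsilon=0$ if $\ell\equiv7\pmod8$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|cccc|}
\hline
\ell\bmod4 & 0 & 1 & 2 & 3\\
\hline
\V{\CC,\ell-1} & 0 & \Z/2 & 0 & \Z/2\\
\V{\R,2\ell-4} & \Z & \Z & \Z\oplus\Z/2 & \Z\oplus\Z/2\\
\V{\R,2\ell-3} & 0 & \Z/2 & \Z/2 & (\Z/2)^2\\
\V{\R,2\ell-2} & \Z & \Z\oplus(\Z/2)^2 & \Z & \Z\oplus(\Z/2)^2\\
\V{\R,2\ell-1} & 0 & \Z/2 & 0 & \Z/2\\
\hline
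r_0 & 0 & 0 & \mat{0\\1} & \mat{0\\1}\\
r_2 & 0 & \mat{0\\1\\0} & 0 & \mat{0\\1\\0}\\
s_0 & 0 & \mat{1} & \mat{0&1} & \mat{0&1\\ \varepsilon&0}\\
s_1 & 0 & \mat{0\\0\\1} & 0 & \mat{0&0\\0&0\\0&1}\\
s_2 & 0 & \mat{0&1&0} & 0 & \mat{0&1&0}\\
\hline
\end{array}
\]
\end{xxthm}

The 2-part of $\psi(\ell)$ is $4$ for $\ell\equiv2,7\pmod8$, is $2$ for
$\ell\equiv3,6\pmod8$, and is $1$ otherwise. Localising at 2 therefore gives
all of \cite[Theorem A]{BT}. (The figure there prints $s_2$ with two entries.
The three entries above are the ones found in its proof.)

\subsection*{Methods}
The proof in \cite{BT} has three stages. Weiss calculus turns the problem into
one about stable maps to stunted projective spaces. The homotopy groups of
these targets, and the maps between them, are found from machine-generated
Adams charts. These are then fed into Atiyah--Hirzebruch spectral sequences,
with further arguments to settle $s_0$, and the complex groups are taken from
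\cite{Hu}. That route also yields results on Weiss towers and on bundles over
spheres, which we neither use nor reprove. Ours rests on two ideas.

\subsubsection*{Idea 1: filtering the target instead of the source.}
In our range the Stiefel manifolds $O/O(d)$ and $U/U(d)$ are already stable, by
Freudenthal's theorem, and stabilisation collapses the bottom cell. So each
stabilisation map lies in an exact sequence between two stable cohomotopy
groups of $\CP^\ell$. The same five cohomotopy groups serve for every rank and
for both fields. No table of homotopy groups of the targets is needed.

\subsubsection*{Idea 2: constructing the generators.}
All the torsion in Theorem~\ref{thm:main} comes from three classes, which we
call $a$, $b$ and $c$. They are built from the maps $\eta$, $\eta^2$ and $\nu$
from the top cell of $\CP^\ell$ to a bottom cell of a target. We construct $a$
and $c$ as complex bundles. This determines realification, and it also splits
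extensions among the real groups. The most delicate entry of the table,
$\varepsilon$, comes down to whether $12$ is zero in $\Z/\gcd(24,\ell+1)$.

\medskip
Several ingredients are borrowed. The passage from bundles to maps into Stiefel
manifolds is as in \cite{Hu,BT}, and the behaviour of realification on bottom
cells was observed in \cite[\S3]{BT}. Approximating Stiefel manifolds by
stunted projective spaces is classical \cite{James}, and Paechter
\cite{Paechter} calculated their homotopy groups by adding one sphere at a
time. The attaching maps in Lemma~\ref{lem:cells} go back to Mosher
\cite{Mosher}, and \cite{BT} use them, together with a connecting map, to study
$s_0$. The cohomotopy groups in Lemma~\ref{lem:cohomotopy} are also known; see
West \cite{West} and Bauer--Furuta \cite[\S3]{BF}. We prove both lemmas in
full. No result of \cite{BT}, \cite{Hu} or \cite{Mosher} is assumed.

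\subsection*{Assumed knowledge}
Besides textbook homotopy theory and the cell structure of Stiefel manifolds
(Theorem~\ref{thm:stiefel}), we use three facts.
\begin{enumerate}
\item[(F1)] The stable stems in degrees $1,2,3,4$ are $\Z/2\{\eta\}$,
$\Z/2\{\eta^2\}$, $\Z/24\{\nu\}$ and $0$, and $\eta^3=12\nu$ \cite{Toda}. The
Hopf maps $\eta$ and $\nu$ are detected by $\Sq^2$ and $\Sq^4$ in their cones.
\item[(F2)] The complex $e$-invariant is a homomorphism from the third stable
stem to $\Q/\Z$, and $e(\nu)=\pm\frac1{12}$ \cite[\S7]{Adams}. If a $K$-theory
class on $S^0\cup_\theta e^4$ has Chern character $z_0+\mu z_4$, where $z_0$
and $z_4$ generate integral cohomology in degrees $0$ and $4$, then
$e(\theta)=\pm\mu$.
\item[(F3)] The groups $\widetilde{KU}{}^{-1}(\CP^\ell)$ and
$\widetilde{KO}{}^{-1}(\CP^\ell)$ are zero. The first vanishes because all
cells are even, and the second by \cite[Theorem 2]{Fujii}.
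\end{enumerate}

\subsection*{Conventions}
\begin{itemize}
\item Throughout, $\ell\geq5$ and $n=\ell-2$. Nothing is localised.
\item As in \cite{BT}, homotopy classes are based. Thus $\V{\R,d}$ is the set
of based classes $\CP^\ell\to BO(d)$ which become null in $BO$. Geometrically,
real bundles carry orientations and isomorphisms preserve them.
\item We write $\RP^b_a=\RP^b/\RP^{a-1}$ and $\CP^b_a=\CP^b/\CP^{a-1}$.
\item Brackets $[-,-]$ denote homotopy classes of maps of spectra.
Juxtaposition denotes composition.
\end{itemize}

\part{Stiefel manifolds and vector bundles}

\section{Stabilisation and realification on Stiefel manifolds}

In this section we describe the diagram of Theorem~\ref{thm:main} in terms of
finite spectra and place it in exact sequences. We start from the classical
cell structures.

\begin{thm}[{\cite[Chapter IV]{SE}}]\label{thm:stiefel}
For $d\geq1$, the spaces $O/O(d)$ and $U/U(d)$ are CW complexes containing
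$\RP^\infty_d$ and $\Sigma\CP^\infty_d$, respectively, as subcomplexes. The
remaining cells have dimension at least $2d+1$ and $4d+4$, respectively. The
bottom cells are the spheres $O(d+1)/O(d)$ and $U(d+1)/U(d)$. On these
subcomplexes, the projections to $O/O(d+1)$ and $U/U(d+1)$ are the maps
collapsing the bottom cell.
\end{thm}

We shift all dimensions down by $2n$, and define spectra
\[
X=\Sigma^{\infty-2n}\CP^{\ell}_{n},\qquad
P_k=\Sigma^{\infty-2n}\RP^{2\ell+1}_{2n+k}\quad(0\leq k\leq5),
\]
\[
Q_1=\Sigma X,\qquad Q_3=\Sigma(X/S^0),\qquad Q_5=S^5.
\]
So $X$ has cells in dimensions $0,2,4$, and $P_k$ has cells in dimensions
$k,\dots,5$. Let $i_k\colon S^k\to P_k$ and $j_k\colon S^k\to Q_k$ be the
inclusions of the bottom cells. Write $s\colon P_k\to P_{k+1}$ and
$s\colon Q_k\to Q_{k+2}$ for the maps collapsing them, and $q\colon X\to S^4$
for the projection to the top cell. Put
\[
R_k=[X,P_k],\qquad C_k=[X,Q_k],\qquad \pi^k=[X,S^k].
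\]

\begin{prop}\label{prop:model}
There are bijections $\V{\R,2n+k}\cong R_k$ for $0\leq k\leq4$ and
$\V{\CC,n+k}\cong C_{2k+1}$ for $0\leq k\leq2$. Under them, stabilisation is
induced by $s$, and realification is induced by maps $r\colon Q_k\to P_{k-1}$
which satisfy
\begin{equation}\label{eq:bottom}
s\,r\,j_k=i_k\qquad(k=1,3).
\end{equation}
\end{prop}

\begin{proof}
Apply the based mapping space functor $\mathrm{Map}_*(\CP^\ell,-)$ to the
fibrations
\[
O/O(d)\to BO(d)\to BO,\qquad U/U(d)\to BU(d)\to BU.
\]
By (F3), the resulting base spaces have trivial fundamental group. Hence stably
trivial bundles of rank $d$ correspond bijectively to homotopy classes of maps
from $\CP^\ell$ to $W=O/O(d)$ or $W=U/U(d)$. Stabilisation and realification
are induced by the evident maps of coset spaces.

In the ranks considered, $W$ is $(2n-1)$-connected. Since $\ell\geq5$ we have
$2\ell\leq2(2n-1)$, so by Freudenthal's theorem these homotopy classes agree
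with stable ones. Both $\CP^{n-1}$ and its suspension have dimension less than
$2n$, so we may replace the source by $\CP^\ell_n$. We may also replace $W$ by
its $(2\ell+1)$-skeleton. As $4n+1>2\ell+1$, Theorem~\ref{thm:stiefel}
identifies this skeleton, after the shift, with the relevant $P_k$ or $Q_k$,
and identifies stabilisation with $s$.

Define $r$ by cellular approximation of $U/U(d)\to O/O(2d)$. The composite
\[
U(d+1)/U(d)\longrightarrow O(2d+2)/O(2d)\longrightarrow O(2d+2)/O(2d+1)
\]
is a homeomorphism, because $U(d+1)$ acts transitively on $S^{2d+1}$ with
stabiliser $U(d)$. Orienting the bottom cells accordingly gives
\eqref{eq:bottom}.
\end{proof}

\begin{rem}
These bijections give the same group structures as in \cite{Hu,BT}. There,
addition is transported along a map $W\to\Omega^\infty E$ which is bijective on
homotopy classes of maps from $\CP^\ell$. That map is adjoint to a map of
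spectra $\Sigma^\infty W\to E$, so the bijection is additive for our structure.
\end{rem}

Let $\partial_k\colon P_k\to S^k$ and $\delta\colon X/S^0\to S^1$ be the
connecting maps of the cofibre sequences $S^{k-1}\to P_{k-1}\to P_k$ and
$S^0\to X\to X/S^0$. Applying $[X,-]$ gives exact sequences
\begin{gather}
\pi^k\xrightarrow{\ i_k\ }R_k\xrightarrow{\ s\ }R_{k+1}
 \xrightarrow{\ \partial_{k+1}\ }\pi^{k+1}\qquad(0\leq k\leq4),\label{eq:real}\\
[X,X/S^0]\xrightarrow{\ \delta\ }\pi^1\xrightarrow{\ j_1\ }C_1
 \xrightarrow{\ s\ }C_3\xrightarrow{\ \Sigma\delta\ }\pi^2,
 \qquad\quad \pi^3\xrightarrow{\ j_3\ }C_3\xrightarrow{\ s\ }C_5.\label{eq:complex}
\end{gather}
Here $R_5=C_5=0$, since $X$ has dimension $4$.

\begin{lem}\label{lem:rational}
We have $\partial_2i_2=\pm2$, $2i_1=0$ and $\pi_0(P_0)\cong\Z$. The groups
$R_1$ and $R_3$ are finite. For $k=0,2,4$, the map $i_k\colon\pi^k\to R_k$ has
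finite kernel and cokernel.
\end{lem}

\begin{proof}
In the cellular chains of real projective space, the boundary is $\pm2$ on even
cells and $0$ on odd cells. This gives the first sentence. It also shows that,
in degrees at most $4$, the rational homology of $P_k$ is zero for $k$ odd and
is that of the bottom cell for $k$ even. The rest follows because, for a finite
spectrum $Y$, the group $[X,Y]$ is finitely generated and
$[X,Y]\otimes\Q\cong\prod_t\mathrm{Hom}(H_t(X;\Q),H_t(Y;\Q))$.
\end{proof}

\part{Computations}

\section{Stable cohomotopy of stunted projective spaces}

We now calculate the groups $\pi^k$, and find the little that we need about the
maps $i_k$ and $\partial_k$. Let $u_t\in H^t(P_k;\F_2)$ and
$v_t\in H^{2t}(X;\F_2)$ be the generators. They are shifts of powers of the
generators for $\RP^\infty$ and $\CP^\infty$, so
\begin{equation}\label{eq:squares}
\Sq^m u_t=\binom{2n+t}{m}u_{t+m},\qquad
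\Sq^{2m}v_t=\binom{n+t}{m}v_{t+m}.
\end{equation}

\subsection{Cell structure of $X$}

\begin{lem}\label{lem:cells}
There is an integer $\lambda$ with $\gcd(12,\lambda)=\psi(\ell)$ such that $X$
is the cone of
\[
(\eta,\lambda\nu)\colon S^1\vee S^3\to S^0\quad(\ell\text{ odd}),\qquad
(\lambda\nu,\eta)\colon S^3\to S^0\vee S^2\quad(\ell\text{ even}).
\]
\end{lem}

\begin{proof}
If $n$ is odd then $\Sq^2v_0\neq0$, so the 2-skeleton of $X$ is $\cone(\eta)$.
Since $\eta^2\neq0$, the map $\pi_3(S^0)\to\pi_3(\cone(\eta))$ is onto, so the
top cell is attached by some $\lambda\nu$ on the bottom cell. If $n$ is even
then $\Sq^2v_0=0$ and $\Sq^2v_1\neq0$, so the 2-skeleton is $S^0\vee S^2$ and
the top cell is attached by some $(\lambda\nu,\eta)$.

To find $\lambda$, let $x$ generate $H^2(\CP^\ell;\Z)$ and let $y$ be the
reduced class of the line bundle with first Chern class $x$, so that
$\ch y=e^x-1$. The powers $y^n$ and $y^{n+1}$ define classes on $X$, and
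\[
\ch(y^n)=x^n+\frac n2x^{n+1}+\frac{n(3n+1)}{24}x^{n+2},\qquad
\ch\Big(y^n-\frac n2y^{n+1}\Big)=x^n-\frac{n(3n+5)}{24}x^{n+2}.
\]
For $n$ odd, restrict $y^n$ to the subcomplex $\cone(\lambda\nu)$. Then (F2)
gives $\lambda\equiv\pm n(3n+1)/2\pmod{12}$. This is divisible by $3$ exactly
when $\ell+1=n+3$ is. Modulo $4$ it is an odd multiple of $(\ell+1)/2$, since
$(3n+1)/2=3(\ell+1)/2-4$. Hence $\gcd(12,\lambda)=\gcd(12,(\ell+1)/2)$.

For $n$ even, the class $y^n-\frac n2y^{n+1}$ is integral and vanishes on
$S^2$, so it comes from $X/S^2=\cone(\lambda\nu)$. Then (F2) gives
$\lambda\equiv\pm n(3n+5)/2\pmod{12}$. As $3n+5$ is prime to $6$, we get
$\gcd(12,\lambda)=\gcd(12,(\ell-2)/2)$.
\end{proof}

For $\ell$ odd, write $(p,q)\colon X\to S^2\vee S^4$ for the collapse of the
bottom cell. For any spectrum $Y$, Lemma~\ref{lem:cells} gives exact sequences
\begin{align}
\pi_1Y\longrightarrow\pi_2Y\oplus\pi_4Y\xrightarrow{(p^*,q^*)}{}&[X,Y]
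 \longrightarrow\pi_0Y\longrightarrow\pi_1Y\oplus\pi_3Y
 &&(\ell\text{ odd}),\label{eq:odd}\\
\pi_1Y\oplus\pi_3Y\longrightarrow\pi_4Y\xrightarrow{\ q^*\ }{}&[X,Y]
 \longrightarrow\pi_0Y\oplus\pi_2Y\longrightarrow\pi_3Y
 &&(\ell\text{ even}).\label{eq:even}
\end{align}
Both outer maps in \eqref{eq:odd} are
$\alpha\mapsto(\alpha\eta,\lambda\alpha\nu)$. Both outer maps in
\eqref{eq:even} are $(\alpha,\beta)\mapsto\lambda\alpha\nu+\beta\eta$.

\subsection{The cohomotopy groups}

\begin{lem}\label{lem:cohomotopy}
The groups $\pi^k=[X,S^k]$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|ccccc|}
\hline
 & \pi^0 & \pi^1 & \pi^2 & \pi^3 & \pi^4\\
\hline
\ell\text{ odd} & \Z & \Z/(2\psi(\ell))\{\nu q\} &
 \Z\{p\}\oplus\Z/2\{\eta^2q\} & \Z/2\{\eta q\} & \Z\{q\}\\
\ell\text{ even} & \Z & \Z/\psi(\ell)\{\nu q\} & \Z & 0 & \Z\{q\}\\
\hline
\end{array}
\]
\end{lem}

\begin{proof}
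Take $Y=S^k$ and use (F1).

Let $\ell$ be odd. For $k\geq2$, \eqref{eq:odd} gives
$\pi^k\cong\pi_2(S^k)\oplus\pi_4(S^k)$. For $k=1$, it presents $\pi^1$ as
$\Z/2\{\eta p\}\oplus\Z/24\{\nu q\}$ modulo $\eta p+\lambda\nu q$. This group
is generated by $\nu q$ and has order $\gcd(24,2\lambda)$. For $k=0$ the first
map is onto, so $\pi^0$ is a subgroup of finite index in $\Z$.

Let $\ell$ be even. The case $k=4$ is immediate. For $k=3,2,0$ the first map in
\eqref{eq:even} is onto, so $\pi^k$ is the kernel of the last map. This kernel
is $0$ for $k=3$ and $2\Z$ for $k=2$. For $k=0$ it is a subgroup of finite
index in $\Z\oplus\Z/2\{\eta^2\}$, and it is torsion-free because
$\eta^3\neq0$. For $k=1$ the last map is injective, so $\pi^1$ is the quotient
of $\Z/24\{\nu\}$ by $\lambda\nu$ and $\eta^3=12\nu$.
\end{proof}

\subsection{Cell structure of $P_k$}
The first lemma is the standard argument with functional Steenrod squares.

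\begin{lem}\label{lem:detect}
If $\ell$ is odd then $i_3\eta q\neq0$ in $R_3$. If $\ell\equiv2,3\pmod4$ then
$i_1\nu q\neq0$ in $R_1$.
\end{lem}

\begin{proof}
Let $(k,\theta)$ be $(3,\eta)$ or $(1,\nu)$, respectively. The maps $q$ and
$i_k$ induce maps
\[
\cone(\theta)\longleftarrow\cone(\theta q)\longrightarrow\cone(i_k\theta q).
\]
In mod 2 cohomology, $\theta$ is zero, $q$ is an isomorphism in degree $4$, and
$i_k$ is an isomorphism in degree $k$. So the left map is an isomorphism on
$H^5$ and the right map is an isomorphism on $H^k$. The operation
$\Sq^{5-k}\colon H^k\to H^5$ is non-zero on the first cone by (F1), hence on
the second, and hence on the third.

If $i_k\theta q$ were null, the third cone would be $P_k\vee\Sigma X$. By
\eqref{eq:squares}, the operation acts on the two summands by $\binom{2n+3}2$
and $n+1$ when $k=3$, and by $\binom{2n+1}4$ and $\binom n2$ when $k=1$. The
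first two numbers are even for $n$ odd, and the last two are even for
$n\equiv0,1\pmod4$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:connecting}
Let $\ell$ be odd.
\begin{enumerate}
\item The composite $\partial_2\,r\,j_3\colon S^3\to S^2$ is $\eta$.
\item There is a map $\varphi\colon P_2\to S^1$ with $\varphi s=\partial_1$ and
$\varphi i_2=\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $n$ is odd, \eqref{eq:squares} gives $\Sq^2u_1=u_3$ and $\Sq^2u_0=u_2$.

(1) Otherwise the composite is null, so $rj_3$ lifts to a map
$f\colon S^3\to P_1$. By \eqref{eq:bottom} we have $ssf=i_3$, so
$f^*u_3\neq0$. But $f^*u_3=\Sq^2f^*u_1=0$.

(2) By \eqref{eq:bottom}, $\partial_1i_1=\partial_1srj_1=0$, so
$\partial_1=\varphi s$ for some $\varphi$. Suppose that $\varphi i_2$ is null.
Then $\partial_1$ vanishes on the 2-skeleton $M$ of $P_1$, because $s|_M$
factors through $i_2$. So the inclusion of $M$ lifts to a map
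$f\colon M\to P_0$, and $f^*u_2\neq0$. But $H^0(M;\F_2)=0$, so
$f^*u_2=\Sq^2f^*u_0=0$. Hence $\varphi i_2=\eta$.
\end{proof}

\section{Vector bundles over complex projective space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:model}, the rows of the diagram are
$C_1\to C_3\to C_5$ and $R_0\to\dots\to R_4$. The map $s_k$ is
$s\colon R_k\to R_{k+1}$, and $r_k$ is $r\colon C_{k+1}\to R_k$. We take the
groups in order of increasing corank, using \eqref{eq:real},
\eqref{eq:complex} and Lemmas~\ref{lem:rational} and~\ref{lem:cohomotopy}
throughout. Generators are listed in the order used for the matrices.

\medskip
\textbf{Corank zero.} We have $C_5=R_5=0$. So $R_4$ is an infinite quotient of
$\pi^4\cong\Z$, and $R_4\cong\Z$.

\medskip
\textbf{Corank one.} Since $R_3$ is finite, the map $R_3\to R_4$ is zero. Thus
$R_3$, like $C_3$, is a quotient of $\pi^3$. Both groups vanish for $\ell$
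even. For $\ell$ odd put
\[
a=j_3\eta q\in C_3,\qquad a_2=ra\in R_2,\qquad a_3=sa_2\in R_3.
\]
By \eqref{eq:bottom} and Lemma~\ref{lem:detect}, $a_3=i_3\eta q\neq0$. So all
three classes have order $2$, and $C_3=\Z/2\{a\}$ and $R_3=\Z/2\{a_3\}$.

\medskip
\textbf{Corank two real bundles.} For $\ell$ even, $R_2$ is an infinite
quotient of $\pi^2\cong\Z$, so $R_2\cong\Z$.

For $\ell$ odd put $b_2=i_2\eta^2q$. As $P_2$ is 1-connected, \eqref{eq:odd}
gives an isomorphism
\begin{equation}\label{eq:split}
(p^*,q^*)\colon\pi_2(P_2)\oplus\pi_4(P_2)\xrightarrow{\ \cong\ }R_2.
\end{equation}
By Lemma~\ref{lem:connecting}(2), $\varphi i_2\eta^2=\eta^3\neq0$, and
therefore $b_2\neq0$. The kernel of $i_2\colon\pi^2\to R_2$ is finite and does
not contain $\eta^2q$, so it is zero. The class $a_2$ splits the map
$R_2\to R_3$, and so
\[
R_2=\Z\{i_2p\}\oplus\Z/2\{a_2\}\oplus\Z/2\{b_2\}.
\]
Since $ra=a_2$, $sa_2=a_3$ and $si_2=0$, the maps $r_2$ and $s_2$ are as
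stated.

\medskip
\textbf{Corank two complex bundles.} Put $c=j_1\nu q\in C_1$. We claim that
$C_1\to C_3$ is zero and that $C_1=\Z/\psi(\ell)\{c\}$.

For $\ell$ odd, Lemma~\ref{lem:cells} identifies $\delta$, up to sign, with
$(\eta,\lambda\nu)\colon S^2\vee S^4\to S^1$. So
$(\Sigma\delta)a=\eta^2q\neq0$. Hence $C_1\to C_3$ is zero and $C_1$ is the
cokernel of $\delta\colon\pi^2\oplus\pi^4\to\pi^1$. The image of this map is
generated by $\eta p=-\lambda\nu q$, $\eta^3q=12\nu q$ and $\lambda\nu q$. The
cokernel therefore has order $\gcd(12,\lambda)=\psi(\ell)$.

For $\ell$ even we have $C_3=0$. Naturality of connecting maps for
$X\to X/S^2=\cone(\lambda\nu)$ shows that $\delta$ factors through
$\lambda\nu\colon S^4\to S^1$. So its image in $\pi^1$ consists of multiples of
$\lambda\nu q=0$, and $C_1\cong\pi^1$. This proves the claim.

\medskip
\textbf{Corank three real bundles.} Put
\[
c_0=rc\in R_0,\qquad c_1=sc_0=i_1\nu q\in R_1,
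\]
where the last equality is \eqref{eq:bottom}. Since $\nu q$ generates $\pi^1$,
the class $c_1$ generates the kernel of $s_1$. It is killed by $2$, because
$i_1$ is, and by $\psi(\ell)$, because $c$ is. For $\ell\equiv0,1\pmod4$ the
number $\psi(\ell)$ is odd, so $c_1=0$. For $\ell\equiv2,3\pmod4$,
Lemma~\ref{lem:detect} shows that $c_1$ has order $2$.

As $R_1$ is finite, the image of $s_1$ lies in the torsion subgroup of $R_2$.
For $\ell$ even this gives $s_1=0$ and $R_1=\langle c_1\rangle$.

Let $\ell$ be odd. Since $\partial_2i_2\eta=\pm2\eta=0$, there is a class
$w\in\pi_3(P_1)$ with $sw=i_2\eta$. Then $b_1=w\eta q$ satisfies $2b_1=0$ and
$sb_1=b_2$. On the other hand, Lemma~\ref{lem:connecting}(1) gives
$\partial_2a_2=\eta^2q\neq0$, so $a_2$ is not in the image of $s_1$. That image
is therefore $\{0,b_2\}$, and
\[
R_1=\langle c_1\rangle\oplus\Z/2\{b_1\},\qquad sc_1=0,\qquad sb_1=b_2.
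\]

\medskip
\textbf{Corank four real bundles.} The group $R_0$ has rank one, and the kernel
of $s_0$ is a copy of $\pi^0\cong\Z$. In particular $s_0$ is injective on
torsion, so the torsion class $c_0$ has the same order as $c_1$. For $\ell$
even, $c_0$ therefore splits $s_0$, and $R_0=\Z\oplus\langle c_0\rangle$ with
$s_0$ zero on the first summand.

Let $\ell$ be odd. We first show that every torsion class $t\in R_0$ is a
multiple of $c_0$. The restriction of $t$ to the bottom cell is zero, since
$\pi_0(P_0)\cong\Z$. So by \eqref{eq:odd} we have $t=\alpha p+\beta q$, with
$\alpha\in\pi_2(P_0)$ and $\beta\in\pi_4(P_0)$. By the previous step, $sst$ is
$0$ or $b_2$. If it were $b_2$, then \eqref{eq:split} would give
$ss\beta=i_2\eta^2$, and Lemma~\ref{lem:connecting}(2) would give
\[
\eta^3=\varphi i_2\eta^2=\varphi ss\beta=\partial_1s\beta=0,
\]
which is false. So $sst=0$. Hence $st\in\langle c_1\rangle$, and
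$t\in\langle c_0\rangle$ by injectivity on torsion.

It follows that $R_0=\Z\{g\}\oplus\langle c_0\rangle$ for some $g$. After
adding $c_0$ to $g$ if necessary, $sg$ is $0$ or $b_1$. By exactness, it is
$b_1$ precisely when $\partial_1b_1=0$. Now
\[
\partial_1b_1=\varphi b_2=\eta^3q=12\nu q,
\]
and $\nu q$ has order $2\psi(\ell)=\gcd(24,\ell+1)$. Thus $sg=0$ if
$\ell\equiv7\pmod8$, and $sg=b_1$ for all other odd $\ell$.

For either parity we have $rc=c_0$ and $sc_0=c_1$ by definition. So $r_0$ and
$s_0$ are as stated, which completes the table.
\end{proof}

\end{document}
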